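\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{maintheorem}[definition]{Main Theorem}
\newtheorem{question}[definition]{Question}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\Lp}{\mathcal L}
\newcommand{\Nil}{\mathfrak N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
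\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\begin{document}

\begin{center}
{\Large\bf Equivalence between rationality and modularity of the\\[1mm]
vacuum one-point function under $C_2$-cofiniteness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a simple $C_2$-cofinite vertex operator algebra $V$ is rational if and only if the one-point trace function of $V$ itself has no logarithmic term at some cusp other than $\infty$. In particular, $V$ is rational if its one-point functions are modular forms on a subgroup of finite index. This strengthens a theorem of Wang-Yang, who assume that the $S$-transform of this function is a combination of ordinary traces. For self-contragredient $V$ we also show that logarithms of degree at most $d$ force the $(d+1)$-st power of the nilradical of the fusion algebra to vanish.
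\end{abstract}

\tableofcontents

\section{Introduction}

By Zhu's theorem \cite{Zhu,DLM2}, the trace functions of the irreducible modules of a rational $C_2$-cofinite vertex operator algebra span a representation of $SL_2(\Z)$. If the algebra is also self-contragredient and of CFT type, these functions are modular forms on a congruence subgroup \cite{DLN}. Without rationality, their transforms involve Miyamoto's pseudo-traces \cite{Mi}, and powers of $\log q$ may appear.

It was expected that the absence of pseudo-traces characterizes rationality; see \cite{CG,M1}. Wang-Yang \cite{WY} recently proved this, settling a conjecture of Dong-Ren. They show that a simple $C_2$-cofinite $V$ is rational if
\begin{equation}\label{WYhyp}
SF_V=\sum_j s_jF_{W^j},
\end{equation}
where the $W^j$ are the irreducible modules and $F_X$ is the complete one-point function of $X$.

Condition \eqref{WYhyp} refers to the modules of $V$. It is not a formal consequence of the modularity of $F_V$, because a pseudo-trace need not contain $\log q$. Modularity of the characters alone does not imply rationality, as recalled in the introduction of \cite{WY}. This leaves the following question.

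\begin{question}
If all one-point functions of a simple $C_2$-cofinite vertex operator algebra on itself are modular forms, is it rational?
\end{question}

We show that the answer is yes, and that information at a single cusp is enough.

Vertex operator algebras in this paper are $\Z$-graded and lower truncated, with finite-dimensional weight spaces. For a module $X$ and $\gamma=\begin{psmallmatrix}a&b\\ \kappa&\delta\end{psmallmatrix}\in SL_2(\Z)$, put
\[
F_X(v,\tau)=\tr_X o(\cU(1)v)q^{L(0)-c/24},\qquad
(F|\gamma)(v,\tau)=F\big((\kappa\tau+\delta)^{-L(0)}v,\gamma\tau\big).
\]
Here $q=e^{2\pi i\tau}$ and $\cU(1)$ is Huang's coordinate-change operator, normalized as in \cite[Section 2.3]{WY}. If $V$ is $C_2$-cofinite, then $F_X|\gamma$ is a polynomial in $\log q=2\pi i\tau$ whose coefficients are $q$-series. We write $\deg(F_X|\gamma)$ for the highest power of $\log q$ that occurs for some $v\in V$.

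\begin{maintheorem}\label{main}
A simple $C_2$-cofinite vertex operator algebra $V$ is rational if and only if $\deg(F_V|\gamma)=0$ for some $\gamma\in SL_2(\Z)$ with $\gamma\infty\ne\infty$.
\end{maintheorem}

As in \cite{WY}, we assume neither self-duality nor positivity of the grading. Ordinary traces have degree zero, so the case $\gamma=S$ contains the theorem of Wang-Yang. For irrational $V$, the theorem says that $F_V$ has logarithms at every rational cusp. It also gives a criterion involving only finitely many $q$-series computed inside $V$.

\begin{corollary}\label{corforms}
Let $V$ be simple and $C_2$-cofinite, and let $v^1,\dots,v^k$ be homogeneous vectors spanning $V$ modulo $C_2(V)$. If each $F_V(v^i,\tau)$ transforms as a modular form of weight $\operatorname{wt}v^i$ under a subgroup of finite index, then $V$ is rational. The converse holds if $V$ is self-contragredient and of CFT type.
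\end{corollary}

The Main Theorem comes from the case $d=0$ of a result about logarithms of any degree. Let $\cC$ be the category of grading-restricted generalized $V$-modules, $\Gr$ its Grothendieck group, and $\Gr_\C=\Gr\otimes\C$. The function $F_X$ depends only on the class $[X]$, so $F_u$ is defined for $u\in\Gr_\C$. When $\cC$ is rigid, $\Gr_\C$ is a commutative algebra, the fusion algebra. We denote its nilradical by $\Nil$.

\begin{theorem}\label{quant}
Let $V$ be simple and $C_2$-cofinite, and suppose that $\cC$ is rigid, as is the case when $V$ is self-contragredient. Let $u\in\Gr_\C$ and $\gamma\infty\neq\infty$. Then
\[
\deg(F_u|\gamma)\le d\quad\Longrightarrow\quad \Nil^{d+1}u=0 .
\]
\end{theorem}

The exponent $d+1$ is optimal for every $d$. The theorem allows us to replace $V$ by other modules, and we write $\dim$ for the categorical dimension.

\begin{corollary}\label{cordim}
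Let $V$ be simple, self-contragredient, nonnegatively graded and $C_2$-cofinite. Suppose that $\dim u\neq0$ and $\deg(F_u|\gamma)=0$ for some $u\in\Gr_\C$ and some $\gamma$ with $\gamma\infty\ne\infty$. Then $V$ is rational.
\end{corollary}

The hypothesis of $C_2$-cofiniteness cannot be dropped from the Main Theorem (Remark \ref{betagamma}), although it can be replaced by other finiteness conditions (Corollary \ref{cornoC2}). We do not decide whether the stronger identity \eqref{WYhyp} by itself implies $C_2$-cofiniteness.

Apart from \cite{WY}, the closest results are due to McRae. For simple, self-contragredient, nonnegatively graded $C_2$-cofinite $V$, he proves that a semisimple Zhu algebra implies rationality \cite{M1}, and that $\cC$ is always a modular tensor category, not necessarily semisimple \cite{M2}. For simple unitary $V$, rationality and $C_2$-cofiniteness are equivalent \cite{DRXZ}. Results deriving $C_2$-cofiniteness from rationality are obtained in \cite{Liu,DGRZ}.

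We now describe the proof. Transporting a module $W$ along a closed geodesic of the torus defines an operator on one-point functions. If the geodesic winds $n$ times in the direction of $\tau$, this operator sends $F_X$ to the trace of a torus braid on $W^{\boxtimes n}\boxtimes X$. When $n$ is a power of a prime $p$, the trace reduces modulo $p$ to a power of the Frobenius map of $\Gr$, which kills $\Nil$. On the other hand, modular transformations permute the geodesics. Along the orbit of a parabolic element, the operators therefore depend on $n$ as exponential polynomials. Comparing the two descriptions gives Theorem \ref{quant}. The Main Theorem then follows along the chain
\[
\deg(F_V|\gamma)=0\ \Rightarrow\ \cC\text{ rigid}\ \Rightarrow\ \Nil=0\ \Rightarrow\ \cC\text{ semisimple}\ \Rightarrow\ V\text{ rational},
\]
where the hypothesis is used again in the second step.

Several of these ideas have earlier sources. The operators for the two basic cycles go back to Verlinde \cite{Ve} and Moore-Seiberg \cite{MS}, and the two-point method behind them is developed in \cite{H2,M1,WY}. The relation between torus knots and Adams operations is due to Rosso-Jones \cite{RJ}. Reduction of the trace of a rotation modulo $p$ is used for Frobenius-Schur indicators in \cite{KSZ}, and the $SL_2(\Z)$-covariance of such indicators appears in \cite{NS}. The first step of the chain rests on the conformal correction of \cite{WY} and on \cite{M2}. The third rests on a theorem of Gainutdinov-Runkel \cite{GR}.

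Section \ref{s2} records the facts we need about modules and trace functions. Section \ref{s3} contains the categorical criteria and the congruence. Section \ref{s4} constructs the operators attached to geodesics. Section \ref{s5} treats the case in which $\cC$ is rigid, and Section \ref{s6} removes this assumption and proves the corollaries.

\section{Preliminaries}\label{s2}

Unless stated otherwise, $V$ is simple and $C_2$-cofinite. Its irreducible modules are $W^0=V,W^1,\dots,W^N$, and $\cH$ is the span of the functions $F_{W^j}$.

\subsection{Modules and tensor products}

\begin{proposition}[{\cite[Theorem 3.11, Lemma 5.8, Proposition 5.11]{WY}}]\label{cat}
\leavevmode

(i) The objects of $\cC$ are the finitely generated weak modules. The category $\cC$ is finite abelian and braided monoidal, with twist $\theta=e^{2\pi iL(0)}$. Taking contragredients is a Grothendieck-Verdier duality with dualizing object $K=V'$.

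(ii) The functions $F_{W^0},\dots,F_{W^N}$ are linearly independent.

(iii) If $\cC$ is semisimple, then $V$ is regular, hence rational.
\end{proposition}

By (ii), the map $u\mapsto F_u$ identifies $\Gr_\C$ with $\cH$. For simple $X$ we regard $\theta_X$ as a scalar, and we define $\Theta\in\End\Gr_\C$ by $\Theta[X]=\theta_X[X]$.

We suppress associativity and unit constraints and write $1$ for identity morphisms. The universal intertwining operator into $A\boxtimes B$ is denoted by $\cY^{A,B}$, and its coefficients span $A\boxtimes B$. The braiding is normalized in the usual way, so that
\begin{equation}\label{skew}
\cY^{A,B}(a,e^{-\pi i}z)b=e^{-zL(-1)}c_{A,B}^{-1}\,\cY^{B,A}(b,z)a
\end{equation}
and $\theta_{A\boxtimes B}=c_{B,A}c_{A,B}(\theta_A\boxtimes\theta_B)$.

\subsection{One-point functions}

Let $\cB$ be the span of all $F|\gamma$ with $F\in\cH$ and $\gamma\in SL_2(\Z)$, and put $T=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$.

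\begin{proposition}[\cite{Zhu,DLM2}]\label{blocks}
The space $\cB$ is finite-dimensional. Every $F\in\cB$ has an expansion
\[
F(v,\tau)=\sum_{\lambda\in\Lambda}\sum_{j=0}^d\sum_{k\ge0}F_{\lambda,j,k}(v)\,\tau^jq^{\lambda+k},
\]
where the finite set $\Lambda$ and the integer $d$ do not depend on $v$. Moreover, for $a,b\in V$,
\begin{equation}\label{zhurel}
F(a_0b,\tau)=0,\qquad F\big(\Res_z\wp(z;\tau)Y(a,z)b,\tau\big)=0 .
\end{equation}
\end{proposition}

The logarithm of the unipotent part of $T$ acts on this expansion by differentiating the explicit powers $\tau^j$. Hence $\deg F\le d$ if and only if its $(d+1)$-st power kills $F$.

\subsection{Two-point functions}

For an intertwining operator $\cY$ and $z\in\C$, write
\[
\cY[a,z]=e^{2\pi izL(0)}\,\cY(\cU(1)a,1)\,e^{-2\pi izL(0)}.
\]
For a morphism $g:A\boxtimes B\boxtimes X\to X$, define
\begin{align*}
P_g(a,b;z_1,z_2)&=\tr_X g\,\cY^{A,B\boxtimes X}[a,z_1]\,\cY^{B,X}[b,z_2]\,q^{L(0)-c/24},\\
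G_g(\xi)&=\tr_X g\,\cY^{A\boxtimes B,X}[\xi,0]\,q^{L(0)-c/24}\qquad(\xi\in A\boxtimes B).
\end{align*}

\begin{proposition}[{\cite{H1,Fi}, \cite[Section 4]{M1}, \cite[Section 4]{WY}}]\label{two}
The series $G_g(\xi)$ converges for $\tau\in\Hh$, and $G_g\circ L(-1)=0$. The series $P_g$ depends only on $z=z_1-z_2$ and $\tau$. It converges absolutely for $-\operatorname{Im}\tau<\operatorname{Im}z<0$, and it extends to a multivalued holomorphic function on $\{(z,\tau):z\notin\Z+\Z\tau\}$. For small $z$ with $-\pi<\arg z<0$,
\begin{equation}\label{iter}
P_g(a,b;z_1,z_2)=G_g\big(\cY^{A,B}(a,z)b\big).
\end{equation}
The series in $z$ and $\log z$ on the right converges for small $z\neq0$, locally uniformly in $\tau$.
\end{proposition}

\section{Categorical foundations}\label{s3}

\subsection{Criteria for rigidity and semisimplicity}

\begin{proposition}\label{rigid}
If $K$ is invertible, in particular if $V\cong V'$, then $\cC$ is rigid.
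\end{proposition}

\begin{proof}
By \cite[Lemma 5.2]{WY}, the unit $V$ is also a dualizing object, so $\cC$ is a braided r-category. The twist satisfies $\theta_V=1$ and therefore defines a pivotal structure \cite[Section 7]{BD}. McRae \cite{M2} proves that a finite $\C$-linear abelian pivotal braided r-category with simple unit is rigid.
\end{proof}

An object $W$ is \emph{transparent} if $c_{X,W}c_{W,X}=1$ for every $X$.

\begin{proposition}\label{sscrit}
Suppose that $\cC$ is rigid, that $\Nil=0$, and that $V$ is the only simple transparent object. Then $\cC$ is semisimple.
\end{proposition}

\begin{proof}
Subquotients of transparent objects are transparent, and $\operatorname{Ext}^1(V,V)=0$ by \cite[Theorem 4.4.1]{EGNO}. So every transparent object is a direct sum of copies of $V$. By \cite{S2}, a braided finite tensor category with this property is factorizable. The twist makes $\cC$ pivotal. By \cite{GR}, a factorizable pivotal finite tensor category over $\C$ is semisimple if and only if its complexified Grothendieck ring is semisimple.
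\end{proof}

\subsection{Torus braids and a congruence}\label{s32}

From here to the end of Section \ref{s5} we assume that $\cC$ is rigid.

Let $W,X$ be simple, and put $X_0=X$ and $X_j=W\boxtimes X_{j-1}$. Define
\[
y_j=\theta_{X_j}(1_W\boxtimes\theta_{X_{j-1}}^{-1})\in\End X_j,\qquad
\sigma_j=c_{W,W}\boxtimes1_{X_{j-1}}\in\End X_{j+1}.
\]
We use the same symbols after tensoring on the left with copies of $1_W$. The $\sigma_j$ satisfy the braid relations, the $y_j$ commute with each other, and $y_1$ commutes with $\sigma_j$ for $j\ge2$. The balancing and hexagon identities give $y_{j+1}=\sigma_jy_j\sigma_j$.

Thus the braid group of $n$ points in $\C^\times$ acts on $X_n$. We take $\{1,\dots,n\}$ as base configuration and multiply paths from left to right. The element $\sigma_j$ exchanges the points $j$ and $j+1$ counterclockwise, and $y_j$ carries the point $j$ once counterclockwise around the circle $|z|=j$. The full turn $y_1\cdots y_n$ is central and acts as $\theta_X^{-1}\theta_{X_n}$.

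For coprime integers $m$ and $n\ge1$, put $b_j=\lfloor jm/n\rfloor$, $a_j=b_j-b_{j-1}$, and
\[
\rho_{m,n}=y_n^{-a_n}\cdots y_1^{-a_1}\,\sigma_1\cdots\sigma_{n-1}\in\End X_n .
\]
Braids of this shape are known to close up to torus knots; see \cite{GL}. We prove the form of this fact that we need.

\begin{lemma}\label{braid}
We have $\rho_{m,n}^{\,n}=\theta_X^m\,\theta_{X_n}^{-m}$.
\end{lemma}

\begin{proof}
Put $t_j=jm/n-b_j\in[0,1)$. Then $t_0=t_n=0$, and $t_0,\dots,t_{n-1}$ are distinct. Consider the configurations
\[
D=\{je^{2\pi it_{j-1}}\}_{j=1}^n,\qquad D'=\{je^{2\pi it_j}\}_{j=1}^n .
\]
Let $\alpha$ be the rigid rotation through $2\pi m/n$. It leads from $D$ to $D'$, since $t_{j-1}+m/n=t_j+a_j$. Let $\beta$ lead from $D'$ to $D$ by moving the point of modulus $j$ radially to modulus $j+1$ for $j<n$, and the point $n$ radially to $1$.

Along $\alpha\beta$ the arguments of the points remain distinct. Radial projection therefore deforms this loop into the rotation of a regular $n$-gon through $2\pi m/n$. Hence $(\alpha\beta)^n$ is the $m$-th power of the full turn.

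Join the base configuration to $D$ and to $D'$ by replacing each $t_j$ with $\epsilon t_j$, $0\le\epsilon\le1$. Then $\alpha$ becomes $\prod_jy_j^{a_j}$. The same replacement, with $\epsilon>0$ small, deforms $\beta$ into the following motion. The points $1,\dots,n-1$ move one step outwards just above the real axis, while the point $n$ passes beneath them to $1$. This is $\sigma_{n-1}^{-1}\cdots\sigma_1^{-1}$. Thus $\alpha\beta$ is conjugate to $\rho_{m,n}^{-1}$, and the lemma follows.
\end{proof}

Let $X_n(\zeta)$ be the generalized $\zeta$-eigenspace of $\rho_{m,n}$, which is a submodule. Define $\Psi_W^{m,n}\in\End\Gr_\C$ on the simple classes by
\[
\Psi_W^{m,n}[X]=\sum_\zeta\zeta\,[X_n(\zeta)] .
\]
For $x=\sum_jx_j[W^j]$ put $\Psi_x^{m,n}=\sum_jx_j\Psi_{W^j}^{m,n}$. Since $\rho_{m,1}=y_1^{-m}$, we have
\begin{equation}\label{nis1}
\Psi_x^{m,1}u=\Theta^{-m}\big(x\cdot\Theta^mu\big).
\end{equation}

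\begin{lemma}\label{cong}
Let $\cO\subset\C$ be a subring containing all $\theta_{W^j}^{\pm1}$, let $\overline\cO$ be its integral closure in $\C$, and let $\pi:\overline\cO\to\overline{\mathbb F}_p$ be a ring homomorphism. Suppose that $n$ is a power of $p$ and that $x\in\Gr$ satisfies $x^n=0$. Then, in the basis of simple classes, all entries of $\Psi_x^{m,n}$ lie in $\ker\pi$.
\end{lemma}

\begin{proof}
Let $W,X,Y$ be simple. The $(Y,X)$-entry of $\Psi_W^{m,n}$ is $\sum_\zeta\zeta\,[X_n(\zeta):Y]$. By Lemma \ref{braid}, every $\zeta$ that contributes satisfies $\zeta^n=(\theta_X/\theta_Y)^m$, and so lies in $\overline\cO$. In $\overline{\mathbb F}_p$, $n$-th roots are unique. Hence $\pi(\zeta)=\epsilon_{Y,X}$ depends neither on $\zeta$ nor on $W$.

The image of the entry is therefore $\epsilon_{Y,X}$ times the coefficient of $[Y]$ in $[W]^n[X]$. Since $\Gr$ is commutative,
\[
\sum_jx_j[W^j]^n\equiv x^n=0\pmod p .
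\]
This proves the lemma.
\end{proof}

\section{Genus one foundations}\label{s4}

Fix a simple object $W$. Let $R$ be its dual, with $\ev:R\boxtimes W\to V$ and $\coev:V\to W\boxtimes R$.

\subsection{Continuation of two-point functions}

Fix $r\in R$, $w\in W$ and $\tau\in\Hh$. For any $X\in\cC$ and $\varphi\in\End(W\boxtimes X)$, define on the strip $-\operatorname{Im}\tau<\operatorname{Im}z<0$ the function
\[
Z_{X,\varphi}(z)=\tr_X\cY_{\ev}[r,z]\,\varphi\,\cY^{W,X}[w,0]\,q^{L(0)-c/24},
\qquad \cY_{\ev}=(\ev\boxtimes1_X)\cY^{R,W\boxtimes X}.
\]
This is $P_f(r,w;z,0)$ for $f=(\ev\boxtimes1_X)(1_R\boxtimes\varphi)$. Put $y=\theta_{W\boxtimes X}(1_W\boxtimes\theta_X^{-1})$ and $\sigma=c_{W,W}\boxtimes1_X$. Parts (i) and (ii) of the next lemma are the moves used in \cite{M1,WY}. Part (iii) allows us to iterate them.

\begin{lemma}\label{moves}
(i) $Z_{X,\varphi}(z+1)=Z_{X,y^{-1}\varphi}(z)$.

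(ii) For $0<\operatorname{Im}z<\operatorname{Im}\tau$ we have $Z_{X,\varphi}(z-\tau)=P_g(w,r;0,z)$, where
\[
g=\varphi\,(1_W\boxtimes\ev\boxtimes1_X):W\boxtimes R\boxtimes(W\boxtimes X)\to W\boxtimes X .
\]

(iii) The continuation of $Z_{X,\varphi}(z-\tau)$ downwards across the interval $0<z<1$ is $Z_{W\boxtimes X,(1_W\boxtimes\varphi)\sigma}(z)$.
\end{lemma}

\begin{proof}
(i) By definition and naturality,
\begin{equation}\label{transl}
\cY_{\ev}[r,z+1]=\theta_X\,\cY_{\ev}[r,z]\,\theta_{W\boxtimes X}^{-1}=\cY_{\ev}[r,z]\,y^{-1}.
\end{equation}

(ii) We have $\cY_{\ev}[r,z-\tau]=q^{-L(0)}\cY_{\ev}[r,z]q^{L(0)}$. Absolute convergence and cyclicity of the trace give
\[
Z_{X,\varphi}(z-\tau)=\tr_{W\boxtimes X}\varphi\,\cY^{W,X}[w,0]\,\cY_{\ev}[r,z]\,q^{L(0)-c/24}=P_g(w,r;0,z).
\]

(iii) We may cross the interval close to $0$. For small $z$ with $0<\arg z<\pi$, part (ii), \eqref{iter}, \eqref{skew} and $G_g\circ L(-1)=0$ give
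\[
Z_{X,\varphi}(z-\tau)=G_g\big(\cY^{W,R}(w,e^{-\pi i}z)r\big)=G_{g'}\big(\cY^{R,W}(r,z)w\big),
\qquad g'=g\,(c_{W,R}^{-1}\boxtimes1).
\]
After the crossing we have $-\pi<\arg z<0$, and the last expression is $P_{g'}(r,w;z,0)$. The hexagon identity and naturality of the braiding with respect to $\ev$ give
\[
(1_W\boxtimes\ev)(c_{W,R}^{-1}\boxtimes1_W)=(\ev\boxtimes1_W)(1_R\boxtimes c_{W,W}).
\]
Hence $g'=(\ev\boxtimes1_{W\boxtimes X})\big(1_R\boxtimes(1_W\boxtimes\varphi)\sigma\big)$, as required.
\end{proof}

\subsection{Loop operators}

For a primitive row vector $\ell=(\ell_1,\ell_2)\in\Z^2$, put $\ell(\tau)=\ell_1\tau+\ell_2$. Then
\begin{equation}\label{period}
(\ell\gamma)(\tau)=(\kappa\tau+\delta)\,\ell(\gamma\tau).
\end{equation}

\begin{definition}\label{defloop}
Let $F\in\cB$, and let $\Phi:(W\boxtimes R)\times\Hh\to\C$ be linear in the first variable and holomorphic in the second. We call $\Phi$ a \emph{transport of $F$ along $\ell$} if, for all $r$ and $w$, some holomorphic function of $(s,\tau)$ on a neighborhood of $(0,1)\times\Hh$ is given by
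\begin{align}
&F\big(\ell(\tau)^{L(0)}\,\ev\,\cY^{R,W}(r,s)w,\tau\big)&&\text{near }s=0,\label{start}\\
&\Phi\big(\cY^{W,R}(w,1-s)r,\tau\big)&&\text{near }s=1.\label{end}
\end{align}
Here $\log s$ and $\log(1-s)$ are real, and both series are required to converge locally uniformly in $\tau$. In this case we put
\[
(\Lp_W^\ell F)(v,\tau)=\Phi\big(\coev(\ell(\tau)^{-L(0)}v),\tau\big).
\]
\end{definition}

A transport is unique if it exists. Indeed, the coefficients of the series \eqref{end} are determined by its sum, and the coefficients of $\cY^{W,R}$ span $W\boxtimes R$. In particular, $\Phi$ depends linearly on $F$.

\begin{proposition}\label{loops}
Every $F\in\cB$ has a transport along every primitive $\ell$. The operators $\Lp_W^\ell$ preserve $\cB$ and $\cH$, and
\begin{align}
\Lp_W^{\ell\gamma}(F|\gamma)&=(\Lp_W^\ell F)|\gamma &&(\gamma\in SL_2(\Z)),\label{cov}\\
\Lp_W^{(-n,m)}F_u&=F_{\Psi_W^{m,n}u}&&(n\ge1).\label{formula}
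\end{align}
\end{proposition}

\begin{proof}
(i) By \eqref{period}, the series \eqref{start} for $(F|\gamma,\ell\gamma)$ at $\tau$ equals the series for $(F,\ell)$ at $\gamma\tau$. So if $\Phi$ is a transport of $F$ along $\ell$, then $\Phi(\cdot,\gamma\tau)$ is a transport of $F|\gamma$ along $\ell\gamma$, and \eqref{cov} holds.

It therefore suffices to treat $F=F_X$ with $X$ simple, and to check that $\Lp_W^\ell F_X\in\cH$. The definition of the contragredient module gives $F_X|(-I)=F_{X'}$, so we may replace $\ell$ by $-\ell$. This leaves $\ell=(-n,m)$ with $n\ge1$, and $\ell=(0,1)$. Since $\ell$ is primitive, the open segment from $0$ to $\ell(\tau)$ contains no lattice point. Proposition \ref{two} thus provides a continuation along the segment which is holomorphic in $\tau$.

(ii) Let $\ell(\tau)=m-n\tau$, with argument in $(-\pi,0)$. Near $z=0$ we have
\[
Z_{X,1}(z)=F_X\big(\ev\,\cY^{R,W}(r,z)w,\tau\big).
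\]
We continue this function along the segment, using the notation of Section \ref{s32}. We claim that on the strip $-j\operatorname{Im}\tau<\operatorname{Im}z<-(j-1)\operatorname{Im}\tau$, $1\le j\le n$, the continuation is
\[
Z_{X_{j-1},\varphi_j}\big(z-b_{j-1}+(j-1)\tau\big),\qquad
\varphi_1=1,\quad\varphi_{j+1}=y_j^{-a_j}\varphi_j\sigma_j .
\]
This holds for $j=1$. Assume it for $j$, and put $z'=z-b_j+j\tau$. By Lemma \ref{moves}(i), the function equals $Z_{X_{j-1},y_j^{-a_j}\varphi_j}(z'-\tau)$. If $j<n$, the segment leaves the strip at $z'=jm/n-b_j\in(0,1)$. Lemma \ref{moves}(iii) then gives the claim for $j+1$.

For $j=n$ we have $z'=z-\ell(\tau)$ and $y_n^{-a_n}\varphi_n=\rho_{m,n}$. By Lemma \ref{moves}(ii) and \eqref{iter}, near the end of the segment the continuation equals
\[
G_g\big(\cY^{W,R}(w,\ell(\tau)-z)r\big),\qquad g=\rho_{m,n}(1_W\boxtimes\ev\boxtimes1_{X_{n-1}}),
\]
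with $\arg(\ell(\tau)-z)\in(-\pi,0)$.

Now put $z=s\ell(\tau)$ and replace $r,w$ by $\ell(\tau)^{L(0)}r$ and $\ell(\tau)^{L(0)}w$. The $L(0)$-conjugation formula shows that $\Phi=G_g\circ\ell(\tau)^{L(0)}$ is a transport of $F_X$. Since $(1_W\boxtimes\ev)(\coev\boxtimes1_W)=1_W$, we obtain
\[
(\Lp_W^\ell F_X)(v,\tau)=\tr_{X_n}\rho_{m,n}\,o(\cU(1)v)q^{L(0)-c/24}=\sum_\zeta\zeta\,F_{X_n(\zeta)}(v,\tau).
\]
In the last step, the nilpotent part of $\rho_{m,n}$ contributes nothing because it commutes with the other operators. This proves \eqref{formula}.

(iii) Let $\ell=(0,1)$. We approach the segment from below and use $Z_{X,1}(z)=Z_{X,y^{-1}}(z-1)$. With $f=(\ev\boxtimes1_X)(1_R\boxtimes y^{-1})$, the continuation near $s=1$ is
\[
G_f\big(\cY^{R,W}(r,e^{-\pi i}(1-s))w\big)=G_f\big(c_{R,W}^{-1}\cY^{W,R}(w,1-s)r\big).
\]
So $G_f\circ c_{R,W}^{-1}$ is a transport. The endomorphism $f\,(c_{R,W}^{-1}\coev\boxtimes1_X)$ of $X$ is a scalar, and therefore $\Lp_W^\ell F_X\in\C F_X$.
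\end{proof}

For $x=\sum_jx_j[W^j]$ we write $\Lp_x^\ell=\sum_jx_j\Lp_{W^j}^\ell$.

\section{Semisimplicity of $\cC$}\label{s5}

\subsection{The nilradical of the fusion algebra}

Fix $\gamma=\begin{psmallmatrix}a&b\\ \kappa&\delta\end{psmallmatrix}$ with $\kappa\neq0$, and put $U=\gamma T\gamma^{-1}$. Write the multiplicative Jordan decomposition of the operator $F\mapsto F|U$ on $\cB$ as $\mathsf U=\mathsf U_se^{\mathsf N}$, with $\mathsf N$ nilpotent. Since $(F|U)|\gamma=(F|\gamma)|T$,
\begin{equation}\label{degree}
\deg(F|\gamma)\le d\iff\mathsf N^{d+1}F=0 .
\end{equation}

Let $m_0$ be any integer so large that $\nu=\kappa(m_0\kappa-a)$ is positive, and put $\ell=(-1,m_0)$. A direct computation gives
\[
\ell U^k=(-n_k,m_k),\qquad n_k=1+\nu k,\quad m_k=m_0+ka(m_0\kappa-a).
\]
For $x\in\Gr_\C$ define a polynomial with values in $\End\cB$ by
\[
Q_x(t)=e^{t\mathsf N}\,\Lp_x^\ell\,e^{-t\mathsf N}.
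\]

\begin{lemma}\label{zero}
For every $t\in\C$ we have $Q_x(t)\cH\subset\cH$. If $x\in\Nil$, then $Q_x(-1/\nu)$ vanishes on $\cH$.
\end{lemma}

\begin{proof}
(i) Write $\Lp_x^\ell=\sum_\lambda M_\lambda$, where $\mathsf U_sM_\lambda\mathsf U_s^{-1}=\lambda M_\lambda$, and put $M_\lambda(t)=e^{t\mathsf N}M_\lambda e^{-t\mathsf N}$. Then $Q_x(t)=\sum_\lambda M_\lambda(t)$. By \eqref{cov},
\[
\Lp_x^{\ell U^k}=\mathsf U^k\Lp_x^\ell\mathsf U^{-k}=\sum_\lambda\lambda^kM_\lambda(k).
\]
The left side preserves $\cH$ for every integer $k$, and the sequences $k\mapsto\lambda^kk^j$ are linearly independent. So every coefficient of every $M_\lambda(t)$ preserves $\cH$. This proves the first assertion.

Let $E_\lambda(t)$ be the matrix of $M_\lambda(t)|_{\cH}$ in the basis $F_{W^j}$. By \eqref{formula},
\begin{equation}\label{exppoly}
\Psi_x^{m_k,n_k}=\sum_\lambda\lambda^kE_\lambda(k)\qquad(k\ge0).
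\end{equation}

(ii) The nilradical of $\Gr\otimes\mathbb Q$ spans $\Nil$, so we may assume that $x\in\Gr$. Suppose that $\sum_\lambda E_\lambda(-1/\nu)$ has a nonzero entry $\beta$. Let $\cO\subset\C$ be the ring generated by the coefficients of the entries of the $E_\lambda(t)$, together with
\[
\lambda^{\pm1},\qquad\theta_{W^j}^{\pm1},\qquad\nu^{-1},\qquad\beta^{-1}.
\]
It is finitely generated over $\Z$. So for a maximal ideal $\mathfrak m$, the field $\cO/\mathfrak m$ is finite, say of order $p^f$, and $p\nmid\nu$. By lying over, reduction modulo $\mathfrak m$ extends to a homomorphism $\pi:\overline\cO\to\overline{\mathbb F}_p$.

Choose a power $n$ of $p$ such that $x^n=0$ and $n\equiv1\pmod{\nu(p^f-1)}$. Put $k=(n-1)/\nu$. Then
\[
n_k=n,\qquad\pi(\lambda)^k=1,\qquad\pi(k)=\pi(-1/\nu).
\]
Apply $\pi$ to \eqref{exppoly}. The left side vanishes by Lemma \ref{cong}, while the right side has the entry $\pi(\beta)$. This is impossible, because $\beta$ is a unit of $\cO$.
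\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Let $x^0,\dots,x^d\in\Nil$. By Lemma \ref{zero}, each $Q_{x^j}(t)|_{\cH}$ is divisible by $t+1/\nu$ in $(\End\cH)[t]$. Hence the polynomial
\[
e^{-t\mathsf N}Q_{x^0}(t)\cdots Q_{x^d}(t)F_u=\Lp_{x^0}^\ell\cdots\Lp_{x^d}^\ell\,e^{-t\mathsf N}F_u
\]
is divisible by $(t+1/\nu)^{d+1}$. By \eqref{degree}, its degree is at most $d$. So it is zero.

Putting $t=0$ and using \eqref{formula} and \eqref{nis1}, we obtain
\[
x^0\cdots x^d\cdot\Theta^{m_0}u=0 .
\]
This holds for all sufficiently large $m_0$. Since $\Theta$ is invertible, $u$ is a linear combination of these vectors $\Theta^{m_0}u$. Thus $x^0\cdots x^du=0$.
\end{proof}

\subsection{Semisimplicity}

For self-contragredient nonnegatively graded $V$, the braiding of $\cC$ is nondegenerate by \cite[Main Theorem 1]{M1}. The following adaptation of that argument needs neither assumption.

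\begin{proposition}\label{transp}
If $W$ is simple and transparent, then $[W]-d_W[V]\in\Nil$ for some $d_W\in\C$.
\end{proposition}

\begin{proof}
Define $d_W$ by $\theta_W^{-1}\,\ev\,c_{R,W}^{-1}\,\coev=d_W1_V$, and put $\Lp=\Lp_W^{(0,1)}$. By \eqref{cov}, $\Lp$ is conjugate on $\cB$ to $\Lp_W^{(-1,0)}$, which acts on $\cH$ as multiplication by $[W]$. So it suffices to show that every eigenvalue $\mu$ of $\Lp$ equals $d_W$.

(i) By \eqref{cov}, $\Lp$ commutes with $T$. Choose an eigenvector $F$ of $T$ with $\Lp F=\mu F$. By Proposition \ref{blocks},
\[
F(v,\tau)=q^\lambda\sum_{k\ge0}F_k(v)q^k,\qquad F_0\ne0 .
\]
The lowest coefficients of \eqref{zhurel} show that $F_0\circ L(-1)=0$ and that $F_0$ kills all vectors
\[
\Res_z\frac{e^{2\pi iz}}{(e^{2\pi iz}-1)^2}Y(a,z)b .
\]
The operator $\cU(1)$ maps their span onto $O(V)$. Thus $F_0\circ\cU(1)^{-1}$ is a linear form on the Zhu algebra $A(V)$.

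Let $X$ be the admissible module induced from the left regular module $A(V)$ \cite{DLM1}. It is generated by the identity element $\xi$ of its top level $A(V)$, so $X\in\cC$. Extend the linear form by zero to the higher levels. This gives $\xi'\in X'$ with
\[
F_0(v)=\langle\xi',Y_X[v,0]\xi\rangle .
\]

(ii) Let $\Phi$ be the transport of $F$ along $(0,1)$. Multiply the function in Definition \ref{defloop} by $q^{-\lambda}$ and integrate in $\tau$ from $i$ to $i+1$. We obtain an analytic function $A(s)$ on $(0,1)$ such that
\[
A(s)=F_0\big(\ev\,\cY^{R,W}(r,s)w\big)\ \text{ near }0,\qquad
A(s)=\Phi_0\big(\cY^{W,R}(w,1-s)r\big)\ \text{ near }1 .
\]
Here $\Phi_0=\int_i^{i+1}\Phi(\cdot,\tau)q^{-\lambda}\,d\tau$, so that $\Phi_0\circ\coev=\mu F_0$.

(iii) The genus-zero function
\[
\Pi(z)=\big\langle\xi',\cY_{\ev}[r,z]\,\cY^{W,X}[w,0]\,\xi\big\rangle
\]
converges for $\operatorname{Im}z<0$ and continues across $\mathbb R\setminus\Z$. By associativity of intertwining operators and the conjugation formula for $\cU(1)$ \cite{H1}, it equals $F_0(\ev\,\cY^{R,W}(r,z)w)$ for small $z$ with $-\pi<\arg z<0$. Hence $A$ is the boundary value of $\Pi$ on $(0,1)$.

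Since $W$ is transparent, $y$ is the scalar $\theta_W$. So \eqref{transl} gives $\Pi(z)=\theta_W^{-1}\Pi(z-1)$. Using \eqref{skew}, we find for $s$ near $1$ that
\[
A(s)=\theta_W^{-1}F_0\big(\ev\,c_{R,W}^{-1}\,\cY^{W,R}(w,1-s)r\big).
\]
Comparing coefficients gives $\Phi_0=\theta_W^{-1}F_0\circ\ev\circ c_{R,W}^{-1}$. Composing with $\coev$, we get $\mu F_0=d_WF_0$. Thus $\mu=d_W$.
\end{proof}

\begin{theorem}\label{ss}
If $\cC$ is rigid and $\deg(F_V|\gamma)=0$ for some $\gamma$ with $\gamma\infty\ne\infty$, then $\cC$ is semisimple.
\end{theorem}

\begin{proof}
Theorem \ref{quant}, with $u=[V]$ and $d=0$, gives $\Nil=0$. By Proposition \ref{transp}, a simple transparent object $W$ then satisfies $[W]=d_W[V]$, so $W\cong V$. Now apply Proposition \ref{sscrit}.
\end{proof}

\section{Rationality of $V$}\label{s6}

\subsection{The dualizing object}

Let $V_{-l}$ be the lowest nonzero weight space of $V$. Put $f(v)=\tr_{V_{-l}}v_{-1}$ for $v\in V_0$, and let $f$ vanish on the other weight spaces. We use two results of Wang-Yang.

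\begin{itemize}
\item[(A)] The form $f(a_1b)$ on $V_1$ is symmetric. If $a$ lies in its radical, then $a_0$ is locally nilpotent on $V$ \cite[Lemma 6.4]{WY}.
\item[(B)] If some $h\in V_1$ satisfies $f\circ(L(1)-2h_1)=0$, then $K$ is invertible \cite[Sections 6.2 and 6.3, Proposition 6.21, Corollary 3.7]{WY}.
\end{itemize}

In Sections 6.1--6.3 of \cite{WY}, the identity \eqref{WYhyp} is used only to produce $h$, in Proposition 6.6. The proof of that proposition adapts to our hypothesis as follows.

\begin{proposition}\label{Kinv}
If $\deg(F_V|\gamma)=0$ for some $\gamma$ with $\gamma\infty\ne\infty$, then $K$ is invertible.
\end{proposition}

\begin{proof}
Let $a$ lie in the radical of the form in (A). Write $\cU(1)^{-1}a=\sum_{k=-l}^1w^k$ with $w^k\in V_k$. Then $w^0=-\frac12L(1)a$. By (A), the operator $o(a)=a_0$ has trace zero on every weight space. Hence
\[
0=F_V(\cU(1)^{-1}a,\gamma\tau)=\sum_k(\kappa\tau+\delta)^k\,(F_V|\gamma)(w^k,\tau).
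\]
The functions $(F_V|\gamma)(w^k,\tau)$ are $q$-series without logarithms, and the powers of $\tau$ are linearly independent over such series. Multiplying by $(\kappa\tau+\delta)^l$ and using $\kappa\neq0$, we see that all these functions vanish. In particular, $F_V(L(1)a,\tau)=0$.

The vector $\cU(1)L(1)a$ is the sum of $L(1)a$ and vectors of negative weight. A vector of negative weight is nilpotent in $A(V)$, because $V$ is lower truncated. So its zero mode has trace zero on $V_{-l}$. The coefficient of $q^{-l-c/24}$ now gives $f(L(1)a)=0$.

Thus $f\circ L(1)$ vanishes on the radical of the form. It therefore equals $2f\circ h_1$ on $V_1$ for some $h\in V_1$. Both sides vanish on the other weight spaces, so (B) applies.
\end{proof}

\subsection{Main Theorem}

\begin{proof}[Proof of Main Theorem \ref{main}]
If $V$ is rational, then $F_V|\gamma\in\cH$ for every $\gamma$ \cite{Zhu,DLM2}, so its degree is zero.

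Conversely, suppose that $\deg(F_V|\gamma)=0$ and $\gamma\infty\ne\infty$. Then $\cC$ is rigid by Propositions \ref{Kinv} and \ref{rigid}, and semisimple by Theorem \ref{ss}. By Proposition \ref{cat}(iii), $V$ is regular and hence rational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corforms}]
The intersection of the given subgroups has finite index, so it contains some $\gamma$ with $\gamma\infty\neq\infty$. The function $F=F_V|\gamma-F_V\in\cB$ vanishes on every $v^i$. The second relation in \eqref{zhurel} expresses $F(a_{-2}b,\tau)$ through values of $F$ on vectors of smaller weight. By induction on the weight, $F=0$. So $F_V|\gamma=F_V$ has degree zero, and the Main Theorem applies. The converse is the congruence theorem of \cite{DLN}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cordim}]
By \cite[Theorem 4.5]{M2}, $\cC$ is a factorizable finite ribbon category. Let $h_W\in\End(\mathrm{Id}_\cC)$ be the partial trace over $W$ of the double braiding. We use two known facts \cite{S1,S2,GR}.
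\begin{itemize}
\item The map $[W]\mapsto h_W$ is an injective algebra homomorphism $\Gr_\C\to\End(\mathrm{Id}_\cC)$.
\item The projective objects carry a nondegenerate modified trace $\mathsf t$. For projective $P$ and $X$, its partial trace property gives $\mathsf t_P(h_X)=\mathsf t_X(h_P)$.
\end{itemize}

By the first fact, every character of $\Gr_\C$ is given by its action on some simple object. Choose a simple $X$ which gives the Frobenius-Perron character, and let $P$ be the projective cover of $V$. Then $h_P$ is a nonzero scalar on $X$. So $X$ is a direct summand of $X\boxtimes P\boxtimes P^*$ and is projective. Hence $\mathsf t_P(h_X)=\mathsf t_X(h_P)\neq0$, and $h_X$ is nonzero on $P$.

Let $\varepsilon$ be the primitive idempotent of $\Gr_\C$ with $\dim\varepsilon=1$. The element $\varepsilon u$ is a unit of the local algebra $\varepsilon\Gr_\C$. So Theorem \ref{quant} gives $\varepsilon\Nil=0$, and thus $\varepsilon[X]=(\dim X)\varepsilon$. The idempotent $h_\varepsilon$ is the identity on $V$, hence on the indecomposable object $P$. Therefore $h_X$ acts on $P$ as $\dim X$, and $\dim X\ne0$.

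It follows that $V$ is a direct summand of the projective object $X\boxtimes X^*$. By rigidity every object is then projective, so $\cC$ is semisimple and $V$ is rational.
\end{proof}

\begin{corollary}\label{cornoC2}
Let $V$ be a simple, finitely strongly generated vertex operator algebra of CFT type, not assumed to be $C_2$-cofinite. Suppose that $V$ has finitely many irreducible admissible modules, all of them ordinary. If $F_V|\gamma$ has no logarithmic terms for some $\gamma$ with $\gamma\infty\ne\infty$, then $V$ is regular.
\end{corollary}

\begin{proof}
The algebra $\operatorname{gr}A(V)$ is a quotient of the finitely generated commutative algebra $V/C_2(V)$. So $A(V)$ is Noetherian and has countable dimension. Its Jacobson radical $J$ is nil by Amitsur's theorem, hence nilpotent by Levitzki's theorem. By hypothesis $A(V)/J$ is finite-dimensional. Thus each $J^k/J^{k+1}$ is finite-dimensional, and so is $A(V)$.

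By \cite[Theorem 1]{DGRZ}, a simple finitely strongly generated vertex operator algebra of CFT type with finite-dimensional Zhu algebra is $C_2$-cofinite. The proof of the Main Theorem now shows that $V$ is regular.
\end{proof}

We close with two remarks on the sharpness of these results.

\begin{remark}
For the triplet algebra $\mathcal W(p)$, the Jordan blocks of $L(0)$ have size at most two \cite{NT}, so $\deg(F_V|\gamma)\le1$ by \cite{Mi}. Its module category is modular and not semisimple, so $\Nil\ne0$ by \cite{GR}. For $V=\mathcal W(p)^{\otimes d}$ we therefore have $\deg(F_V|\gamma)\le d$. The fusion algebra is the $d$-th tensor power of that of $\mathcal W(p)$ \cite{M3}, so $\Nil^d\ne0$. Thus the exponent in Theorem \ref{quant} cannot be lowered.
\end{remark}

\begin{remark}\label{betagamma}
The Main Theorem fails if $C_2$-cofiniteness is simply omitted. Let $V=L_{-1/2}(\mathfrak{sl}_2)$, the even part of the $\beta\gamma$-system $M$ with generators of weight $\frac12$. Then $F_V$ is the average of the traces on $M$ with and without the parity operator. For $v=\mathbf1$ these traces are
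\[
Z_\pm(\tau)=q^{1/24}\prod_{n\ge1}(1\mp q^{n-1/2})^{-2},
\]
which are eta quotients of weight zero. By Wick's theorem, the traces for a homogeneous $v$ are $Z_\pm$ times polynomials of total weight $\operatorname{wt}v$ in the Laurent coefficients of $(\wp(z)-e_\pm)^{1/2}$. Here the $e_\pm$ are half-period values of $\wp$, and these coefficients are modular forms on $\Gamma(2)$.

So all $F_V(v,\tau)$ are modular on one subgroup of finite index. However, $V$ has irreducible admissible modules that are not ordinary \cite{AM}, and hence it is not rational \cite{DLM1}.
\end{remark}

\end{document}
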